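# A short proof that cotangent bundles are coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gjertsen and Schmeding proved that $T^*M$ embeds as a coadjoint orbit of $\mathrm{Diff}_c(M)\ltimes C_c^\infty(M,\mathbb R)$, for every locally convex topology on the dual Lie algebra between the weak\* and the strong topology. They also proved that Kirillov's method applied to this orbit gives geometric quantization. We give a short proof that uses no infinite-dimensional inverse function, regular value or quotient theorem. We also give a direct proof of their two character formulas and prove their conjectured embedding for $N$ particles.

## 1. Known results and what is new

The moment map considered here is classical [GuS, I], and so are the representations [L]. Beltiţă and Beltiţă [BB] realized cotangent bundles of Lie groups as coadjoint orbits of related semidirect products, transporting the manifold structure to the orbit. The theorem for arbitrary $M$, with the manifold structure induced from the dual space, is due to Gjertsen and Schmeding [GS, Theorem 1]. Theirs is the only proof of the full statement that I know.

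The main contribution of this note is a simpler proof, based on two observations.

1. Near any point, $2d+1$ elements of the Lie algebra have Hamiltonians $\chi,\ \chi q^j,\ \chi p_j$, where $\chi$ is a bump function. Their ratios invert the moment map, and their flows are locally translations. This gives injectivity, continuity of the inverse, a submanifold chart and transitivity.
2. The group acts on $M\times\mathbb R$. Its action on vectors is the adjoint action, its action on covectors gives the action on $T^*M$, and its action on functions gives the induced representation.

| Step | Proof in [GS] | Proof here |
|---|---|---|
| Smoothness | Complementary bundle, equicontinuity lemma and three estimates; details omitted for higher orders | One Taylor estimate for all orders |
| Embedding | Net argument and [Gl, Theorem H] | Explicit inverse and chart |
| Transitivity | Transitivity theorem for $\mathrm{Diff}_c(M)$ | The same $2d+1$ elements |
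| Equivariance and symplectic form | Derivative of composition on mapping spaces; coordinate computations | Action on $M\times\mathbb R$; Cartan's formula |
| Homogeneous space | Regularity of stabilizers and [Gl, Theorems A, E, G] | The defining chart of the group |
| Character formulas | Two extension lemmas, a multiplier theorem and a trace formula | One dominated limit |

The individual devices are classical. The ratios $\chi q^j/\chi$ come from the textbook proof that a compact manifold embeds in Euclidean space. The Taylor estimate is familiar from distribution theory. Viewing such groups as automorphism groups of trivial bundles is standard; see [GTV]. The passage from an equivariant moment map to the orbit form is the Kostant–Souriau argument; compare [CV, Proposition 4.1]. We carry out each of these arguments below and use no result of [GS].

## 2. Setting and statement

Let $M$ be a connected, $\sigma$-compact smooth manifold of dimension $d$, without boundary. Fix a Riemannian metric, with exponential map $\mathrm{Exp}$ and density $dV$. For a diffeomorphism $\phi$, define the smooth function $J_\phi>0$ by $(\phi^{-1})^*dV=J_\phi\,dV$.

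Let $G=\mathrm{Diff}_c(M)\ltimes C_c^\infty(M,\mathbb R)$ and $\mathfrak g=\mathscr X_c(M)\times C_c^\infty(M,\mathbb R)$, with
$$(\phi,f)(\phi',f')=(\phi\phi',\,f+f'\circ\phi^{-1}),\qquad [(X,f),(X',f')]=(-[X,X'],\,X'f-Xf').$$
As in [GS], we start from the standard construction of this Lie group ([M, §§10–11], [KM, §§38, 43]). We use three features of it.

**(S1)** The space $\mathfrak g$ has the usual test function topology. In particular, the supremum of the absolute value of a partial derivative of a component of $(X,f)$, over a compact subset of a chart, is a continuous seminorm.

**(S2)** Near $0$, the map $(X,f)\mapsto(\mathrm{Exp}\circ X,f)$ is the inverse of a chart of $G$ at the identity. The evaluation maps $(\phi,y)\mapsto\phi(y)$ and $(f,y)\mapsto f(y)$ are smooth.

**(S3)** If $Z=(X,f)$ and $\phi_t$ is the flow of $X$, then $\exp tZ=(\phi_t,f_t)$, where $f_t=\int_0^t f\circ\phi_{-r}\,dr$.

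A map is *smooth* if it and all its iterated directional derivatives are continuous. A *smooth embedding* is a homeomorphism onto its image that, in suitable local charts, is the inclusion of a complemented subspace [Gl]. The strong topology on the continuous dual $\mathfrak g^*$ is given by the seminorms $\|\xi\|_B=\sup_{Z\in B}|\langle\xi,Z\rangle|$, for bounded $B\subset\mathfrak g$. We write $\mathrm{Ad}_g^*\xi=\xi\circ\mathrm{Ad}_{g^{-1}}$ and $\mathrm{ad}_Z^*\xi=-\xi\circ\mathrm{ad}_Z$.

On $T^*M$ put $\theta=\sum p_j\,dq^j$ and $\omega=-d\theta$. Functions on $M$ are also regarded as functions on $T^*M$. For $\eta\in T_y^*M$, $g=(\phi,f)\in G$ and $Z=(X,f')\in\mathfrak g$, define
$$g\cdot\eta=(\phi^{-1})^*\eta-df_{\phi(y)},\qquad \langle\mu(\eta),Z\rangle=H_Z(\eta)=\eta(X_y)+f'(y).$$

Geometric quantization in the vertical polarization assigns to $H_{(X,f)}$ the operator
$$\mathcal Q_hH_{(X,f)}=f-\frac{ih}{2\pi}\Bigl(X+\tfrac12\operatorname{div}X\Bigr)\quad\text{on }C_c^\infty(M)\subset L^2(M,dV).$$

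An *admissible real polarization* of $\xi\in\mu(T^*M)$ is a subalgebra $\mathfrak k$ of codimension $d$ that is invariant under the stabilizer of $\xi$ and satisfies $\langle\xi,[\mathfrak k,\mathfrak k]\rangle=0$.

Induction is defined as in [F, §6.1] and [GS]. Given a unitary character $c$ of a subgroup $K$ with $G/K=M$, let $\mathcal C$ consist of the continuous functions $\Psi:G\to\mathbb C$ that have compact support modulo $K$ and satisfy $\Psi(gk)=c(k)^{-1}\Psi(g)$. An element $g=(\phi,f)$ acts by
$$\Psi\mapsto J_\phi^{1/2}\,\Psi(g^{-1}\,\cdot\,),$$
where $J_\phi$ is pulled back from $G/K$. The induced representation is the completion of $\mathcal C$ for the norm $(\int_{G/K}|\Psi|^2dV)^{1/2}$.

**Theorem A** ([GS, Theorem 1]). *Let $\tau$ be any locally convex topology on $\mathfrak g^*$ between the weak\* and the strong topology.*

**(a)** *The map $\mu:T^*M\to(\mathfrak g^*,\tau)$ is a smooth embedding.*

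**(b)** *It is equivariant, and its image $\mathcal O$ is a coadjoint orbit. It carries $\omega$ to the Kirillov–Kostant–Souriau form $(\mathrm{ad}_Z^*\xi,\mathrm{ad}_W^*\xi)\mapsto\langle\xi,[Z,W]\rangle$.*

**(c)** *Fix $x\in M$, $\xi\in\mu(T_x^*M)$ and $h>0$. Then $K=\{(\phi,f):\phi(x)=x\}$ is a Lie subgroup with $G/K\cong M$. Its Lie algebra $\mathfrak k=\{(X,f):X_x=0\}$ is an admissible real polarization of $\xi$. The function $c(\phi,f)=e^{-2\pi if(x)/h}$ is a character of $K$ with differential $-2\pi i\,\xi|_{\mathfrak k}/h$.*

**(d)** *The representation induced by $c$ is unitarily equivalent to*
$$\rho^h(\phi,f)\psi=e^{-2\pi if/h}\,J_\phi^{1/2}\,\psi\circ\phi^{-1}\quad\text{on }L^2(M,dV),$$
*and $d\rho^h(Z)=-\frac{2\pi i}{h}\mathcal Q_hH_Z$ on $C_c^\infty(M)$.*

For $h=1$, parts (c) and (d) are Kirillov's scheme for $\mathcal O$. For general $h$, they are his scheme for $h^{-1}\mathcal O$.

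## 3. Proof of Theorem A

### (a) The embedding

**Smoothness.** In cotangent coordinates $z=(q,p)$ we have $H_Z(z)=\sum p_jX^j(q)+f(q)$. By (S1), $Z\mapsto\sup_C|\partial^\alpha H_Z|$ is a continuous seminorm for every multi-index $\alpha$ and every compact set $C$ in the chart. Hence
$$m_\alpha(z):Z\mapsto\partial^\alpha H_Z(z)$$
belongs to $\mathfrak g^*$, and $m=m_0$ is the coordinate expression of $\mu$.

Continuous seminorms are bounded on each bounded set $B$. So Taylor's formula for the scalar functions $\partial^\alpha H_Z$, on a closed ball about $z$, gives
$$\Bigl\|m_\alpha(z+w)-m_\alpha(z)-\sum_i w_i\,m_{\alpha+e_i}(z)\Bigr\|_B=O(|w|^2).$$
Thus, in the strong topology, every $m_\alpha$ is continuous and has directional derivatives $\sum_i w_im_{\alpha+e_i}$. By iteration, $\mu$ is smooth for the strong topology, and hence for $\tau$.

**The inverse.** Given $x\in M$, choose a chart $q:U\to\mathbb R^d$ at $x$. Choose $0\le\chi\in C_c^\infty(U)$ equal to $1$ on an open coordinate ball $U_0\ni x$. The elements
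$$I=(0,\chi),\qquad Q^j=(0,\chi q^j),\qquad P_j=(\chi\,\partial/\partial q^j,\,0)$$
of $\mathfrak g$ have Hamiltonians
$$H_I=\chi,\qquad H_{Q^j}=\chi q^j,\qquad H_{P_j}=\chi p_j. \tag{1}$$
Define a weak\* continuous linear map $\Lambda:\mathfrak g^*\to\mathbb R^{2d}$ by $\Lambda\xi=\bigl((\langle\xi,Q^j\rangle)_j,(\langle\xi,P_j\rangle)_j\bigr)$.

By (1), $\mu(\eta)$ lies in the weak\* open half-space $\{\xi:\langle\xi,I\rangle>0\}$ exactly when $\eta$ lies over $\{\chi>0\}$. In that case
$$(q,p)(\eta)=\frac{\Lambda\mu(\eta)}{\langle\mu(\eta),I\rangle}. \tag{2}$$
As $x$ varies, these half-spaces cover $\mathcal O$. So $\mu$ is injective, and $\mu^{-1}$ is continuous for the weak\* topology, hence for $\tau$.

**The chart.** On $\Omega=q(U_0)\times\mathbb R^d$, equation (1) gives $\Lambda\circ m=\mathrm{id}$. Therefore
$$\Lambda^{-1}(\Omega)\to\Omega\times\ker\Lambda,\qquad \xi\mapsto\bigl(\Lambda\xi,\ \xi-m(\Lambda\xi)\bigr)$$
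is a diffeomorphism for $\tau$, with inverse $(z,\kappa)\mapsto m(z)+\kappa$. In this chart, $\mu$ is $z\mapsto(z,0)$. This proves (a).

### (b) The orbit

**Equivariance.** Let $g=(\phi,f)$ act on $M\times\mathbb R$ by
$$g(y,s)=\bigl(\phi(y),\,s+f(\phi(y))\bigr),\qquad g^{-1}(y,s)=\bigl(\phi^{-1}(y),\,s-f(y)\bigr). \tag{3}$$
For $Z=(X,f')$, (S3) shows that $\exp tZ$ acts as the flow of $\widehat Z=X+f'\partial_s$. Conjugating this flow by $g$ gives $\widehat{\mathrm{Ad}_gZ}=g_*\widehat Z$. On covectors, (3) gives $(g^{-1})^*(\eta+ds)=g\cdot\eta+ds$.

Now $H_Z(\eta)=(\eta+ds)(\widehat Z)$, and diffeomorphisms preserve the pairing of covectors with vectors. Hence $H_{\mathrm{Ad}_gZ}(g\cdot\eta)=H_Z(\eta)$, that is,
$$\mu(g\cdot\eta)=\mathrm{Ad}_g^*\mu(\eta). \tag{4}$$

**The form.** For $Z=(X,f)$, let $Z^\#$ be the vector field on $T^*M$ that generates the action of $\exp tZ$. It projects to $X$, so $\theta(Z^\#)=H_Z-f$. The definition of the action gives $(\exp tZ)^*\theta=\theta-d(f_t\circ\phi_t)$, so $\mathcal L_{Z^\#}\theta=-df$. By Cartan's formula,
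$$\iota_{Z^\#}\omega=d\bigl(\theta(Z^\#)\bigr)-\mathcal L_{Z^\#}\theta=dH_Z. \tag{5}$$
Differentiating (4) along $\exp tW$ gives $d\mu(W^\#)=\mathrm{ad}_W^*\mu$. Therefore
$$\omega(Z^\#,W^\#)=dH_Z(W^\#)=\langle\mathrm{ad}_W^*\mu,Z\rangle=\langle\mu,[Z,W]\rangle. \tag{6}$$

**Transitivity.** By (1) and (5), over $U_0$ we have $P_j^\#=\partial/\partial q^j$ and $(Q^j)^\#=-\partial/\partial p_j$. So every constant vector field on the convex set $\Omega$ is the restriction of some $Z^\#$, and any two points of $T^*U_0$ are related by some $\exp Z$.

All orbits in the connected space $T^*M$ are therefore open, so there is only one. By (4), $\mathcal O$ is a coadjoint orbit. The fields $Z^\#$ span every tangent space, so (6) identifies the two forms. This proves (b).

### (c) The polarization

The smooth map $\mathrm{ev}:G\to M$, $(\phi,f)\mapsto\phi(x)$, is onto by transitivity. Its fibres are the cosets $gK$.

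In the chart (S2), near $0$, this map is the continuous linear surjection $(X,f)\mapsto X_x$ followed by the local diffeomorphism $\mathrm{Exp}_x$. In particular, $K$ corresponds there to $\mathfrak k$. Translating the chart shows that $K$ is a Lie subgroup with Lie algebra $\mathfrak k$ of codimension $d$, and that $\mathrm{ev}$ is everywhere locally a projection. So $\mathrm{ev}$ is an open submersion and identifies $G/K$ with $M$.

If $X_x=X'_x=0$, then $[X,X']$, $Xf'$ and $X'f$ vanish at $x$. Hence $\langle\xi,[\mathfrak k,\mathfrak k]\rangle=0$. By (4), the stabilizer of $\xi$ fixes $\mu^{-1}(\xi)\in T_x^*M$. It therefore lies in $K$ and preserves $\mathfrak k$.

Finally, $(\phi,f)\in K$ acts on the line $\{x\}\times\mathbb R$ as translation by $f(x)$, so $c$ is a character. Its differential is as stated because $\langle\xi,(X,f)\rangle=f(x)$ on $\mathfrak k$. This proves (c).

### (d) The representation

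For $\psi\in C_c(M)$ put $\widetilde\psi(y,s)=e^{2\pi is/h}\psi(y)$. For $g=(\phi,f)$ define
$$\Psi(g)=\widetilde\psi\bigl(g(x,0)\bigr)=e^{2\pi if(\phi(x))/h}\,\psi(\phi(x)). \tag{7}$$
The action (3) commutes with translations in $s$, so $\Psi\in\mathcal C$.

Conversely, any $\Psi\in\mathcal C$, divided by the phase factor in (7), is continuous and constant on cosets. Since $\mathrm{ev}$ is open and onto, the quotient is $\psi\circ\mathrm{ev}$ for a unique $\psi\in C_c(M)$. Thus (7) is an isometric bijection $C_c(M)\to\mathcal C$.

Left translation of $\Psi$ by $g$ replaces $\widetilde\psi$ by $\widetilde\psi\circ g^{-1}$. By (3), it replaces $\psi$ by $e^{-2\pi if/h}\,\psi\circ\phi^{-1}$. Multiplying by $J_\phi^{1/2}$ and completing gives $\rho^h$.

For $\psi\in C_c^\infty(M)$ and $Z=(X,f)$, the function
$$\rho^h(\exp tZ)\psi=e^{-2\pi if_t/h}\,J_{\phi_t}^{1/2}\,\psi\circ\phi_{-t}$$
is smooth on $\mathbb R\times M$. For every $t$ it is supported in the compact set $\operatorname{supp}\psi\cup\operatorname{supp}X$. Its pointwise $t$-derivative is therefore also its $L^2$-derivative.

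The definition $\mathcal L_X\,dV=(\operatorname{div}X)\,dV$ gives $\partial_t|_{0}J_{\phi_t}=-\operatorname{div}X$. By the product rule,
$$d\rho^h(Z)\psi=-\frac{2\pi i}{h}f\psi-\tfrac12(\operatorname{div}X)\psi-X\psi=-\frac{2\pi i}{h}(\mathcal Q_hH_Z)\psi.$$
This completes the proof of Theorem A. ∎

## 4. The character formulas

The other two main theorems of [GS] concern the tangent groupoid
$$\mathbb TM=(\{0\}\times TM)\sqcup((0,1]\times M\times M).$$
Near $h=0$, its smooth structure is defined by the parametrization that sends $(h,v_x)$ to $(h,x,\mathrm{Exp}_x(-hv_x))$ for $h>0$ and fixes $(0,v_x)$.

Write the Liouville measure as $dV_L=d\lambda_x^*\,dV(x)$, where $\lambda_x^*$ is the Euclidean measure on $T_x^*M$. The notation $(a,T_h)\in C_c^\infty(\mathbb TM)$ means that there is $F\in C_c^\infty(\mathbb TM)$ with two properties. The operator $T_h$ has integral kernel $h^{-d}F(h,\cdot,\cdot)$. The function $a$ is the fibrewise inverse Fourier transform of $F(0,\cdot)$, so it is integrable and
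$$F(0,v_x)=\int_{T_x^*M}a(\eta)\,e^{2\pi i\eta(v_x)}\,d\lambda_x^*(\eta). \tag{8}$$

**Theorem B** ([GS, Theorem 3]; the case $Z=0$ is [GS, Theorem 2]). *For $(a,T_h)\in C_c^\infty(\mathbb TM)$ and $Z=(X,f)\in\mathfrak g$,*
$$\lim_{h\to0}h^d\operatorname{tr}\bigl(\rho^h(\exp hZ)\,T_h\bigr)=\int_{T^*M}a\,e^{-2\pi iH_Z}\,dV_L.$$

*Proof.* Like [GS], we use the standard fact that an operator with a smooth compactly supported kernel is trace class, with trace equal to the integral of the kernel over the diagonal. Here the kernel is
$$h^{-d}\,e^{-2\pi if_h(y)/h}\,J_{\phi_h}(y)^{1/2}\,F(h,\phi_{-h}(y),y').$$
Setting $y'=y$ and substituting $y=\phi_h(x)$ gives
$$h^d\operatorname{tr}\bigl(\rho^h(\exp hZ)T_h\bigr)=\int_M e^{-2\pi if_h(\phi_hx)/h}\,J_{\phi_h}(\phi_hx)^{-1/2}\,F(h,x,\phi_hx)\,dV(x).$$
The integrands are uniformly bounded. They are supported in one compact set, the image of $\operatorname{supp}F$ under the continuous projection to $x$.

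Fix $x$ and let $h\to0$. Then $f_h(\phi_hx)/h\to f(x)$ and the Jacobian tends to $1$. For small $h$ we have $\phi_hx=\mathrm{Exp}_x(-hv_h)$ with $v_h\to-X_x$, so $(h,x,\phi_hx)\to(0,-X_x)$ in $\mathbb TM$. By dominated convergence, the limit is
$$\int_M e^{-2\pi if(x)}F(0,-X_x)\,dV(x).$$
By (8), this is the asserted integral. ∎

## 5. Several particles

The same argument proves the embedding conjectured in [GS, §4]. We do not address the part of that conjecture concerning $N$-particle representations.

Let $d\ge1$, and let $\Gamma$ be the manifold of $N$-point subsets of $M$. A point of $T^*\Gamma$ is a set $\zeta=\{\eta_1,\dots,\eta_N\}$ of covectors with distinct base points.

**Corollary C.** *For every $\tau$ as in Theorem A, the map $\mu_N(\zeta)=\sum_i\mu(\eta_i)$ is a smooth embedding of $T^*\Gamma$ in $(\mathfrak g^*,\tau)$ and a symplectomorphism onto a coadjoint orbit.*

*Proof.* Locally $T^*\Gamma$ is $(T^*M)^N$, so smoothness and equations (4)–(6) follow by summation.

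Around the points of a given configuration, choose disjoint charts, with data $\chi_i,I_i,\Lambda_i,\Omega_i$ as in the proof of (a). Suppose $\langle\mu_N(\zeta),I_i\rangle>0$ for all $i$, which is a weak\* open condition. Then each of the $N$ disjoint sets $\{\chi_i>0\}$ contains a base point of $\zeta$, and hence exactly one. The covector at that point has coordinates $\Lambda_i\mu_N(\zeta)/\langle\mu_N(\zeta),I_i\rangle$. So $\mu_N$ is injective with continuous inverse.

The chart in (a) and the translation argument in (b) now apply with $\Lambda=(\Lambda_1,\dots,\Lambda_N)$ and $\Omega=\prod_i\Omega_i$. Thus $\mu_N$ is a smooth embedding, the fields $Z^\#$ span the tangent spaces, and all orbits are open.

It remains to see that $\Gamma$ is connected. For $d\ge2$, the diagonals removed from $M^N$ have codimension at least $2$. For $d=1$, any two configurations lie in a common open interval, where one can interpolate linearly between their increasing lists. ∎

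## References

[BB] I. Beltiţă and D. Beltiţă, *Magnetic pseudo-differential Weyl calculus on nilpotent Lie groups*, arXiv:0902.0148.

[CV] I. Ciuclea and C. Vizman, *Manifolds of vortex loops as coadjoint orbits*, arXiv:2601.17861.

[F] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[Gl] H. Glöckner, *Fundamentals of submersions and immersions between infinite-dimensional manifolds*, arXiv:1502.05795.

[GS] M. Gjertsen and A. Schmeding, *Cotangent bundles as coadjoint orbits and asymptotic character formulas*, arXiv:2506.10519.

[GTV] F. Gay-Balmaz, C. Tronci and C. Vizman, *Geometric dynamics on the automorphism group of principal bundles: geodesic flows, dual pairs and chromomorphism groups*, arXiv:1006.0650.

[GuS] V. Guillemin and S. Sternberg, *Symplectic Techniques in Physics*, Cambridge University Press, 1984.

[I] C. J. Isham, *Topological and global aspects of quantum theory*, in *Relativity, Groups and Topology II*, North-Holland, 1984.

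[KM] A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, American Mathematical Society, 1997.

[L] N. P. Landsman, *Mathematical Topics Between Classical and Quantum Mechanics*, Springer, 1998.

[M] P. W. Michor, *Manifolds of Differentiable Mappings*, Shiva, 1980.
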